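\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath, amsthm, amssymb, bm, mathtools}
\usepackage[authoryear, round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bF}{\bm F}
\newcommand{\hF}{\widehat{\bm F}}
\newcommand{\bE}{\bm E}
\newcommand{\bD}{\bm D}
\newcommand{\bs}{\bm s}
\newcommand{\bb}{\bm b}
\newcommand{\bw}{\bm w}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\emp}{Emp}
\DeclareMathOperator{\empp}{Empp}

\title{Learning Utilities in Non-Truthful Auctions by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
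In a first price auction, what a bidder earns from a bid depends on how her
opponents bid and on how their values are distributed. Fu and Lin (2020) proved,
using pseudo-dimension, that with $n$ bidders $\tilde O(n/\eps^2)$ value samples
determine the interim utilities of all monotone bidding strategies to
within~$\eps$. We give a short proof from first principles. Once ties are settled
by a ranking, the value profiles on which a bid wins form an orthant. The
reflection principle then removes the orthant's constraints one at a time, each
for a factor of~$2$ in the failure probability. For values in $[0,1]$ and
confidence $1-\delta$, this shows that $8\eps^{-2}\ln(2^{n+1}/\delta)$ samples are
enough. The bound holds for both the empirical distribution and the empirical
product distribution, and also for the all pay auction. For small constant
$\delta$ it matches Fu and Lin's lower bound up to a constant factor.
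\end{abstract}

\section{Introduction}
\label{sec:intro}

A participant in a non-truthful auction has to weigh the price she offers against
her chance of winning. The quantity that guides her is her \emph{interim
utility}: her expected payoff when she knows her own value and her opponents'
values are random. The same quantity tells an analyst whether a profile of
strategies is an equilibrium. If the value distributions are available only
through samples, one would like a single data set to give accurate interim
utilities for every strategy profile that may later be examined.

\citet{FL20} showed that this is possible for \emph{monotone} strategies, in which
a higher value never leads to a lower bid. Their main theorem says that, in a first
price auction with $n$ bidders and values in $[0,H]$,
\begin{equation}
\label{eq:old}
O\left(\frac{H^2}{\eps^2}\left[n\log n\log\frac{H}{\eps}+\log\frac n\delta\right]\right)
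\end{equation}
samples make all the empirical utilities $\eps$-accurate with probability
$1-\delta$.\footnote{This is Theorem~3.3 in the October 2022 version of their
paper; Theorem~3.12 there is the counterpart for the empirical product
distribution. As usual, logarithms inside $O(\cdot)$ are read as being at least~$1$.}
In this work we give a simpler proof of that theorem, with \eqref{eq:old} replaced
by the stronger bound
\[
\frac{8H^2}{\eps^2}\left[n\ln 2+\ln\frac2\delta\right].
\]
The only inequalities we use without proof are Jensen's, Markov's, and
$\cosh x\le e^{x^2/2}$.

\paragraph{Our Techniques.}
The original proof counts the sign patterns of utility functions against arbitrary
witnesses, keeping track of the number of tied bidders on each sample. The
resulting pseudo-dimension bound is passed to a general uniform convergence
theorem. A further lemma, which loses in both $\eps$ and $\delta$, transfers the
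conclusion to the empirical product distribution.

We work with winning probabilities. Random tie-breaking is an average over rankings
of the bidders, and under a fixed ranking a bid wins exactly when each opponent's
value falls below some threshold. So we only have to estimate probabilities of
orthants. By symmetrization, this comes down to giving each sample a random sign
and bounding the largest sum of signs in an orthant.

To bound it, sort the samples by one bidder's value and reveal the signs in that
order. As soon as some orthant has a large sum, drop its constraint on that bidder.
The signs that now enter the orthant have not been revealed, so with probability at
least $1/2$ the sum stays large. After $n$ such steps no constraint is left, and we
are looking at a single sum of independent signs. No patterns are counted and
nothing is discretized. The outcome is a bound on an exponential moment, so
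convexity carries it to the empirical product distribution without loss.

\paragraph{Lower Bound.}
For $H=1$ and $\eps,\delta$ below absolute constants, \citet[Theorem~3.15]{FL20}
showed that every algorithm needs $\Omega(n/\eps^2)$ samples. Together with our
upper bound, this determines the sample complexity to be $\Theta(n/\eps^2)$ for
small constant~$\delta$. None of our proofs uses the lower bound.

\paragraph{Additional Related Works.}
The most recent treatment of the theorem that we know of is by \citet{FL25}, who
apply it to correlated equilibria; they keep the pseudo-dimension proof and the
bound~\eqref{eq:old}. The hybrid argument of \citet{CD17} offers a short route for
the empirical product distribution, but it adds up the errors of the $n$ marginals
and so needs a number of samples quadratic in~$n$.

Estimating all orthants is the same as estimating a multivariate distribution
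function, a classical problem \citep{Kiefer61, Einmahl87}, and the rate
$\sqrt{n/m}$ that we obtain for it from $m$ samples is known. It follows from the
sharp bounds for VC classes \citep{Talagrand94, Haussler95}, as \citet{HNWW01}
showed in their work on star discrepancy. Later proofs in that literature use
bracketing covers and chaining \citep{Aistleitner11, Suzuki26}. A plain union
bound, over a grid or over the subsets of the sample cut out by orthants, is
elementary but loses a logarithmic factor. Reflection is elementary and does not
lose it.

The probabilistic ideas we use are all old. Symmetrization goes back to
\citet{VC71}; we use its convex form \citep[Lemma~2.3.1]{VW96}.
Lemma~\ref{lem:reflection} is a case of L\'evy's maximal inequality for sums with
multidimensional indices; see \citet{Wichura69} and \citet{PP73} for such
inequalities, and \citet{Einmahl87} for related ones on empirical processes. The
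averaging in Section~\ref{sec:empp} is the device of \citet[Section~5]{Hoeffding63}
for $U$-statistics. \citet{FL20} also write the empirical product distribution as
an average over rearranged samples, extending a concentration bound of
\citet{DHP16}. Our contribution is the reduction to orthants and the observation
that these ideas then prove the theorem, with the optimal dependence on $n$
and~$\eps$. We prove each step in full.

\section{Preliminaries on Auctions}
\label{sec:prelim}

\paragraph{Auctions.}
We follow the model of \citet{FL20}. One item is offered to bidders
$[n]=\{1,\ldots,n\}$. The value $v_i$ of bidder~$i$ lies in $T_i\subseteq[0,H]$, and
the profile of values is distributed as $\bF=\prod_i F_i$. Bids lie in $[0,H]$. The
highest bid wins. A tie for the highest bid is resolved uniformly at random under
the \emph{random-allocation} rule, and leaves the item unsold under the
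\emph{no-allocation} rule. Writing $x_i(\bb)$ for the probability that $i$ wins at
bids $\bb$, her \emph{ex post utility} is
\[
U_i(v_i,\bb)=
\begin{cases}
(v_i-b_i)\,x_i(\bb) & \text{in the \emph{first price auction}},\\
v_i\,x_i(\bb)-b_i & \text{in the \emph{all pay auction}}.
\end{cases}
\]
All results in Section~\ref{sec:main} hold for either auction with either
tie-breaking rule.\footnote{Fu and Lin state their theorem for these two rules, and
remark that it extends to any rule determined by comparisons of bids.
Appendix~\ref{sec:ties} recovers that remark too.}

\paragraph{Strategies and Equilibrium.}
A \emph{strategy} is a function $b_i(\cdot):T_i\to[0,H]$; it is \emph{monotone} if
it is non-decreasing. The subscript $-i$ omits bidder~$i$. For any distribution
$\bD$ on $\prod_k T_k$, product or not, let
\[
u_i^{\bD}(v_i,b_i,\bb_{-i}(\cdot))\coloneqq
\E_{\bw\sim\bD}\big[U_i(v_i,b_i,\bb_{-i}(\bw_{-i}))\big].
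\]
The \emph{interim utility} of bidder~$i$ is $u_i^{\bF}$.

\begin{defn}
\label{def:bne}
A strategy profile $\bb(\cdot)$ is an \emph{$\eps$-Bayes Nash equilibrium}
($\eps$-BNE) on a product distribution $\bD$ if
$u_i^{\bD}(v_i,b_i(v_i),\bb_{-i}(\cdot))\ge u_i^{\bD}(v_i,b_i',\bb_{-i}(\cdot))-\eps$
for all $i\in[n]$, $v_i\in T_i$ and $b_i'\in[0,H]$.
\end{defn}

\section{Sample Complexity of Utility Estimation}
\label{sec:main}

Let $\bs^1,\ldots,\bs^m$ be independent draws from $\bF$, where
$\bs^j=(s^j_1,\ldots,s^j_n)$.

\begin{defn}
An estimator \emph{$(\eps,\delta)$-learns the utilities of monotone strategies with
$m$ samples} if, whatever the product distribution $\bF$, the following event has
probability at least $1-\delta$: for all monotone profiles $\bb(\cdot)$, all
$i\in[n]$ and all $v_i\in T_i$, its estimate of
$u_i^{\bF}(v_i,b_i(v_i),\bb_{-i}(\cdot))$ has error less than~$\eps$.
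\end{defn}

\subsection{Upper Bound on Sample Complexity}

\begin{defn}
Let $P^j$ be the point mass at $\bs^j$, and let
$\hF\coloneqq\frac1m\sum_{j=1}^m P^j$. The \emph{empirical distribution estimator}
$\emp$ reports $u_i^{\hF}$ in place of $u_i^{\bF}$.
\end{defn}

\begin{thm}
\label{thm:main}
For all $\eps>0$ and $\delta\in(0,1)$, the estimator $\emp$ $(\eps,\delta)$-learns
the utilities of monotone strategies with $m$ samples whenever
\begin{equation}
\label{eq:m}
m\ \ge\ \frac{8H^2}{\eps^2}\,\ln\frac{2^{n+1}}{\delta}.
\end{equation}
\end{thm}

\subsubsection{Orthants and the Proof of Theorem~\ref{thm:main}}

\begin{defn}
An \emph{orthant} is a set $L_1\times\cdots\times L_n$ in which each
$L_k\subseteq\R$ is downward closed, that is, one of $\emptyset$, $(-\infty,a)$,
$(-\infty,a]$ and $\R$. For a linear combination $\mu$ of distributions on $\R^n$,
let
\[
\|\mu\|\coloneqq\sup_{\text{orthants }C}|\mu(C)|.
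\]
\end{defn}

\noindent Note that $\|\cdot\|$ is convex and obeys the triangle
inequality.\footnote{The indicator of any orthant is a pointwise limit of
indicators of orthants whose finite endpoints are rational. The supremum may
therefore be taken over a countable family, and the random quantities below are
measurable.} The first lemma is the only step that involves the auction.

\begin{lemma}
\label{lem:orthant}
For any distribution $\bD$ on $\prod_k T_k$, bidder~$i$, value $v_i$, bid $b_i$ and
monotone $\bb_{-i}(\cdot)$,
\[
\big|u_i^{\bD}(v_i,b_i,\bb_{-i}(\cdot))-u_i^{\bF}(v_i,b_i,\bb_{-i}(\cdot))\big|
\le H\,\|\bD-\bF\|.
\]
\end{lemma}

\begin{proof}
Random allocation amounts to ranking the bidders uniformly at random,
independently of the values, and breaking ties by rank. Under no-allocation,
bidder~$i$ fares as if she were ranked last. Fix a ranking. Bidder~$i$ wins at value
profile $\bw$ exactly when $b_k(w_k)<b_i$ for every $k$ ranked ahead of her and
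$b_k(w_k)\le b_i$ for every $k$ ranked behind her. By monotonicity, the condition on
$w_k\in T_k$ has the form $w_k\in L_k$ with $L_k$ downward closed. With $L_i=\R$,
she wins exactly when $\bw$ is in the orthant $\prod_k L_k$. Averaging over the
ranking, her winning probabilities under $\bD$ and $\bF$ differ by at most
$\|\bD-\bF\|$. Her utility is an affine function of her winning probability, with
slope $v_i-b_i$ or $v_i$, and both slopes lie in $[-H,H]$.
\end{proof}

The second lemma, proved in Section~\ref{sec:reflection}, controls the sampling
error.

\begin{lemma}
\label{lem:moment}
For every $\lambda>0$, we have $\E\, e^{\lambda m\|\hF-\bF\|}\le 2^{n+1}e^{2m\lambda^2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Markov's inequality and Lemma~\ref{lem:moment} with $\lambda=\eps/(4H)$,
\begin{equation}
\label{eq:markov}
\Pr\Big[\|\hF-\bF\|\ge\frac\eps H\Big]
\le 2^{n+1}e^{2m\lambda^2-\lambda m\eps/H}
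=2^{n+1}e^{-m\eps^2/(8H^2)}\le\delta.
\end{equation}
Outside this event, Lemma~\ref{lem:orthant} makes every error less than $\eps$.
\end{proof}

\subsubsection{Reflection and the Proof of Lemma~\ref{lem:moment}}
\label{sec:reflection}

Let $\sigma_1,\ldots,\sigma_m$ be uniform in $\{-1,+1\}$, independent of one another
and of all samples.

\begin{lemma}
\label{lem:reflection}
For any fixed points $\bs^1,\ldots,\bs^m\in\R^n$ and any $t>0$,
\[
\Pr\Big[\Big\|\sum_j\sigma_jP^j\Big\|\ge t\Big]
\le 2^n\,\Pr\Big[\Big|\sum_j\sigma_j\Big|\ge t\Big].
\]
\end{lemma}

\begin{proof}
Let $\cC_k$ be the family of orthants with $L_{k+1}=\cdots=L_n=\R$, and let
\[
W_k\coloneqq\max_{C\in\cC_k}\Big|\sum_{j:\ \bs^j\in C}\sigma_j\Big|.
\]
Then $W_n=\|\sum_j\sigma_jP^j\|$ and $W_0=|\sum_j\sigma_j|$, so it is enough to show
that $\Pr[W_{k-1}\ge t]\ge\frac12\Pr[W_k\ge t]$ for each $k\in[n]$.

Renumber the points so that $s_k^1\le\cdots\le s_k^m$. Reveal
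$\sigma_1,\sigma_2,\ldots$ in order, and \emph{stop} at the first $r\le m$, if there
is one, for which some $C\in\cC_{k-1}$ has
\[
\Big|\sum_{j\le r:\ \bs^j\in C}\sigma_j\Big|\ge t.
\]
A constraint $s^j_k\in L_k$ selects a prefix of the points, so we stop whenever
$W_k\ge t$. On stopping, choose such a $C$ as a function of the revealed signs.
Conditioned on those signs, the remaining sum $\sum_{j>r:\ \bs^j\in C}\sigma_j$ is
symmetric about~$0$. With probability at least $1/2$ it is therefore zero or of the
same sign as the revealed sum, and in that case $C$ certifies $W_{k-1}\ge t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Let $Q^1,\ldots,Q^m$ be the point masses at $m$ fresh independent draws from $\bF$.
Then
\begin{equation}
\label{eq:sym}
\E\, e^{\lambda\|\sum_j(P^j-\bF)\|}
\le\E\, e^{\lambda\|\sum_j(P^j-Q^j)\|}
=\E\, e^{\lambda\|\sum_j\sigma_j(P^j-Q^j)\|}
\le\E\, e^{2\lambda\|\sum_j\sigma_jP^j\|}.
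\end{equation}
The first step is Jensen's inequality, since $\E\,Q^j(C)=\bF(C)$ for every $C$. The
second holds because swapping $P^j$ with $Q^j$, for any set of indices $j$, preserves
the joint distribution. The third uses the triangle inequality and
$e^{x+y}\le\frac12(e^{2x}+e^{2y})$; the two resulting terms have the same
expectation.

Now fix the samples. Any $W\ge0$ satisfies
$\E\,e^{2\lambda W}=1+\int_0^\infty 2\lambda e^{2\lambda t}\Pr[W\ge t]\,\mathrm dt$,
so Lemma~\ref{lem:reflection} gives
\begin{equation}
\label{eq:signs}
\E_\sigma\, e^{2\lambda\|\sum_j\sigma_jP^j\|}
\le 2^n\,\E_\sigma\, e^{2\lambda|\sum_j\sigma_j|}
\le 2^{n+1}(\cosh 2\lambda)^m
\le 2^{n+1}e^{2m\lambda^2},
\end{equation}
where the middle step uses $e^{|x|}\le e^x+e^{-x}$ and the independence of the
signs. Substituting into \eqref{eq:sym} proves the lemma.
\end{proof}

\subsection{The Empirical Product Distribution and Equilibrium Preservation}
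\label{sec:empp}

Under $\hF$ the bidders' values are typically correlated. To compare equilibria, we
want an estimate of $\bF$ that is itself a product distribution.

\begin{defn}
The \emph{empirical product distribution} $\bE$ is the product of the $n$ marginals
of $\hF$. The estimator $\empp$ reports $u_i^{\bE}$ in place of $u_i^{\bF}$.
\end{defn}

\begin{thm}
\label{thm:product}
If $m$ satisfies \eqref{eq:m}, then $\|\bE-\bF\|<\eps/H$ with probability at least
$1-\delta$. Consequently, $\empp$ $(\eps,\delta)$-learns the utilities of monotone
strategies with $m$ samples.
\end{thm}

\begin{proof}
For $\bm a\in[m]^n$, let $\hF_{\bm a}$ be the empirical distribution of the points
$(s_1^{j+a_1},\ldots,s_n^{j+a_n})$, $j\in[m]$, with superscripts taken modulo~$m$.
All $mn$ entries $s^j_k$ are independent, so these points are again $m$ independent
draws from $\bF$. For each $j$, the index vector $(j+a_1,\ldots,j+a_n)$ runs over
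$[m]^n$ as $\bm a$ does, so $\bE=m^{-n}\sum_{\bm a}\hF_{\bm a}$. By convexity and
Lemma~\ref{lem:moment},
\[
\E\, e^{\lambda m\|\bE-\bF\|}
\le m^{-n}\sum_{\bm a}\E\, e^{\lambda m\|\hF_{\bm a}-\bF\|}
\le 2^{n+1}e^{2m\lambda^2}.
\]
Thus \eqref{eq:markov} holds with $\bE$ in place of $\hF$, and
Lemma~\ref{lem:orthant} gives the second assertion.
\end{proof}

As in \citet{FL20}, it follows that $\bE$ and $\bF$ have nearly the same monotone
equilibria.

\begin{corollary}
If $m$ satisfies \eqref{eq:m}, then with probability at least $1-\delta$, for all
$\eps'\ge0$, every monotone $\eps'$-BNE on either of $\bE$ and $\bF$ is an
$(\eps'+2\eps)$-BNE on the other.
\end{corollary}

\begin{proof}
When $\|\bE-\bF\|<\eps/H$, Lemma~\ref{lem:orthant} shows that passing between $\bE$
and $\bF$ moves each side of the inequality in Definition~\ref{def:bne} by less
than~$\eps$.
\end{proof}

\section{Conclusion}

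Against monotone opponents, learning utilities reduces to learning the probabilities
of orthants. Each bidder costs one reflection, which adds $8\ln2\cdot H^2/\eps^2$
samples. This accounts for the linear dependence on $n$ in Fu and Lin's theorem and
shows that the factor $\log n\log(H/\eps)$ is unnecessary. The argument relies on
each bidder's types being totally ordered, so it does not address their question
about multi-item auctions.

\begin{thebibliography}{99}

\bibitem[Aistleitner(2011)]{Aistleitner11}
C.~Aistleitner.
Covering numbers, dyadic chaining and discrepancy.
\emph{Journal of Complexity}, 27(6):531--540, 2011.

\bibitem[Cai and Daskalakis(2017)]{CD17}
Y.~Cai and C.~Daskalakis.
Learning multi-item auctions with (or without) samples.
In \emph{FOCS}, 2017. arXiv:1709.00228.

\bibitem[Devanur et~al.(2016)]{DHP16}
N.~R. Devanur, Z.~Huang, and C.-A. Psomas.
The sample complexity of auctions with side information.
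In \emph{STOC}, 2016.

\bibitem[Einmahl(1987)]{Einmahl87}
J.~H.~J. Einmahl.
\emph{Multivariate Empirical Processes}.
CWI Tract 32, Amsterdam, 1987.

\bibitem[Fu and Lin(2020)]{FL20}
H.~Fu and T.~Lin.
Learning utilities and equilibria in non-truthful auctions.
In \emph{NeurIPS}, 2020. arXiv:2007.01722, version of October 2022.

\bibitem[Fu and Lin(2025)]{FL25}
H.~Fu and T.~Lin.
Learning to coordinate bidders in non-truthful auctions.
arXiv:2507.02801, 2025.

\bibitem[Haussler(1995)]{Haussler95}
D.~Haussler.
Sphere packing numbers for subsets of the Boolean $n$-cube with bounded
Vapnik--Chervonenkis dimension.
\emph{Journal of Combinatorial Theory, Series A}, 69(2):217--232, 1995.

\bibitem[Heinrich et~al.(2001)]{HNWW01}
S.~Heinrich, E.~Novak, G.~W. Wasilkowski, and H.~Wo\'zniakowski.
The inverse of the star-discrepancy depends linearly on the dimension.
\emph{Acta Arithmetica}, 96(3):279--302, 2001.

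\bibitem[Hoeffding(1963)]{Hoeffding63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem[Kiefer(1961)]{Kiefer61}
J.~Kiefer.
On large deviations of the empiric d.f.\ of vector chance variables and a law of the
iterated logarithm.
\emph{Pacific Journal of Mathematics}, 11(2):649--660, 1961.

\bibitem[Paranjape and Park(1973)]{PP73}
S.~R. Paranjape and C.~Park.
Laws of iterated logarithm of multiparameter Wiener processes.
\emph{Journal of Multivariate Analysis}, 3:132--136, 1973.

\bibitem[Suzuki(2026)]{Suzuki26}
K.~Suzuki.
Asymptotically optimal bracketing covers for anchored boxes with applications to
star discrepancy.
arXiv:2608.00899, 2026.

\bibitem[Talagrand(1994)]{Talagrand94}
M.~Talagrand.
Sharper bounds for Gaussian and empirical processes.
\emph{Annals of Probability}, 22(1):28--76, 1994.

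\bibitem[van~der Vaart and Wellner(1996)]{VW96}
A.~W. van~der Vaart and J.~A. Wellner.
\emph{Weak Convergence and Empirical Processes}.
Springer, 1996.

\bibitem[Vapnik and Chervonenkis(1971)]{VC71}
V.~N. Vapnik and A.~Ya. Chervonenkis.
On the uniform convergence of relative frequencies of events to their probabilities.
\emph{Theory of Probability and Its Applications}, 16(2):264--280, 1971.

\bibitem[Wichura(1969)]{Wichura69}
M.~J. Wichura.
Inequalities with applications to the weak convergence of random processes with
multi-dimensional time parameters.
\emph{Annals of Mathematical Statistics}, 40(2):681--687, 1969.

\end{thebibliography}

\appendix

\section{Other Tie-Breaking Rules}
\label{sec:ties}

In a footnote, \citet{FL20} extend their bound to rules that need not come from a
ranking. For these, a union bound in place of the reflection step gives a sample
size within~\eqref{eq:old}. Nothing in Section~\ref{sec:main} depends on this
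appendix.

\begin{prop}
Suppose that each $x_i(\bb)$ is a fixed $\{0,1\}$-valued function of the outcomes
($<$, $=$ or $>$) of comparing $b_i$ with the other $n-1$ bids. Let
$\eta=\eps/H\le1$ and $K=32n/\eta^2$. Then $\emp$ and $\empp$ each
$(\eps,\delta)$-learn the utilities of monotone strategies with
$m\ge16\eta^{-2}\,[\,2n\ln K+\ln(2n/\delta)\,]$ samples.
\end{prop}

\begin{proof}
By monotonicity, the outcome of comparing $b_i$ with $b_k(w_k)$ is determined by the
membership of $w_k$ in two nested downward closed sets. A bidder $i$ and one such
pair for each opponent thus specify a winning set in $\R^n$. Redefine $\|\cdot\|$ as
the supremum over all sets specified in this way. Lemma~\ref{lem:orthant} then holds
by the last sentence of its proof.

On $m$ fixed points, each downward closed set selects one of at most $m+1$ subsets.
The winning sets therefore select at most $N=n(m+1)^{2n}$ subsets $J\subseteq[m]$.
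Bounding the maximum over $J$ by a sum, we get in place of~\eqref{eq:signs}
\[
\E_\sigma\, e^{2\lambda\|\sum_j\sigma_jP^j\|}
\le\sum_J 2(\cosh2\lambda)^{|J|}\le 2Ne^{2m\lambda^2}.
\]
The arguments for \eqref{eq:markov}, \eqref{eq:sym} and Theorem~\ref{thm:product} are
unchanged, so each estimator fails with probability at most $2Ne^{-m\eta^2/8}$.
Since $m+1\le K(1+m/K)\le Ke^{m/K}$, this is at most
$2nK^{2n}e^{-m\eta^2/16}\le\delta$.
\end{proof}

\end{document}
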